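\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\P}{{\mathbf P}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\disc}{\operatorname{disc}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[The Ueno--Campana conic bundle]{Rationality and irrationality of the Ueno--Campana conic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a field $k$ in which $2$ is invertible. For an \'etale $k$-algebra $L$ and
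$a\in L^\times$, write $C_a$ for the elliptic curve
$$y^2=x(x^2-a)$$
over $L$, and put $C=C_1$. The group scheme $\mu_4$ acts on $C_a$ by
$\zeta\cdot(x,y)=(\zeta^2x,\zeta y)$. When $L$ has degree $3$, Weil restriction
gives an abelian threefold over $k$, and we form the quotient
$$X_{L,a}=R_{L/k}(C_a)/\mu_4 .$$
The simplest case is $X=C^3/\mu_4$. In characteristic zero, the varieties
$R_{L/k}(C_a)$ are all the principally polarized abelian threefolds on which
$\mu_4$ acts faithfully by homotheties of the Lie algebra (Remark \ref{ppav}).

The complex threefold $X$ goes back to Ueno \cite{U}. Campana \cite{C} proved its
rational connectedness and raised the question of its rationality. Assume that $k$
contains a square root $i$ of $-1$. Catanese, Oguiso and Truong \cite{COT}
identified $X$ birationally with the conic bundle
\begin{equation}\label{cot}
s^2v(v^2-1)-t^2u(u^2-1)+uv(u^2-v^2)=0
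\end{equation}
and deduced that it is $k$-unirational. Colliot-Th\'el\`ene \cite{CT} then proved
that it is $k$-rational. The analogous quotients by $\mu_6$ are studied in
\cite{OT,COV,M}, again in the presence of roots of unity.

This note shows that the hypothesis on $i$ cannot be removed, and determines
which of the varieties $X_{L,a}$ are rational.

\begin{theo}\label{main}
Let $L$ be an \'etale $k$-algebra of degree $3$ and let $a\in L^\times$. Consider the
following conditions.

{\rm (i)} There is a decomposition $L=k\times K$ for which
$a\in(-4,1)\cdot k^\times L^{\times4}$.

{\rm (ii)} One has $a\in k^\times L^{\times4}$, and $-\disc(L)$ is a square in $k$.

If {\rm (i)} or {\rm (ii)} holds, then $X_{L,a}$ is $k$-rational. Conversely, if $k$
has characteristic zero and $X_{L,a}$ is $k$-rational, then {\rm (i)} or {\rm (ii)}
holds.
\end{theo}

\begin{cor}\label{split}
Let $k$ have characteristic zero and let $a,b,c\in k^\times$. The quotient
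$(C_a\times C_b\times C_c)/\mu_4$ is $k$-rational if and only if, after a
permutation of $a,b,c$, one has
$$a/b\in-4k^{\times4},\qquad b/c\in k^{\times4}.$$
In particular $X$, or equivalently the variety \eqref{cot}, is $k$-rational if and
only if $-1$ is a square in $k$.
\end{cor}

Thus $X$ is irrational over $\QQ$, over $\RR$, and over $\QQ_p$ for
$p\not\equiv1 \bmod 4$. It becomes rational when one of the three factors is
replaced by the $2$-isogenous curve $C_{-4}$.

The rationality statement comes from a conic bundle with an evident section. Over
$\CC$, the existence of a family of rational curves with exactly one member through a
general point of $X$ had been observed experimentally by Mellit \cite{M}.

The converse needs other tools. The intermediate Jacobians vanish, and some of the
irrational varieties have trivial unramified cohomology (Remark \ref{unirat}). We use
quantum cohomology with Galois-invariant parameters, together with Iritani's blow-up
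formula \cite{I1}. This way of obstructing rationality over non-closed fields is due
to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. Their theory is applied to
Shokurov's conjecture on conic bundles in \cite{CKPZ}. Real conic bundles of the
shape \eqref{norm} below were studied by other methods in \cite{BP}.

We do not compute any Gromov--Witten invariant of $X$. We show that an involution
which fixes a K3 surface forces a nilpotent element in quantum cohomology, and we
compare the Galois action with such involutions. The nilpotent element comes from an
argument on Hodge types in the style of \cite{BM,HMT}, applied to the twisted sector
of the quotient stack.

The converse remains open in positive characteristic. We do not decide whether $X$
is stably rational over $\QQ$.

\section{Reminders}

In this section and the next, $k$ is a subfield of $\CC$ and
$\Gamma=\Gal(\bar k/k)$. The word \emph{threefold} means a smooth, projective,
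geometrically rational variety of dimension $3$.

Let $Y$ be a threefold over $k$, or a smooth projective $k$-scheme of dimension at
most $1$. Put $H(Y)=H^{\rm even}(Y(\CC),\CC)$. This space is spanned by algebraic
classes. It is therefore the space of cycles on $Y_{\bar k}$ with complex
coefficients, modulo numerical equivalence, and $\Gamma$ acts on it $\CC$-linearly
through a finite quotient. The genus zero Gromov--Witten invariants, with or without
descendants, are defined algebraically \cite{B}. They are unchanged when an element of
$\Gamma$ is applied to the insertions and to the curve class.

The quantum product with parameter $t\in H(Y)$ is defined by
$$(x*_ty,w)=\sum_{\beta}\sum_{n\geq0}
\langle x,y,w,t,\dots,t\rangle_{0,n+3,\beta}\,\frac{Q^\beta}{n!},$$
where $\beta$ runs through the effective curve classes on $Y_\CC$. It is commutative
and associative, with unit $1$. It is homogeneous if $Q^\beta$ has degree
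$2c_1(Y)\cdot\beta$ and the coordinates of $t$ on $H^{j}$ have degree $2-j$. As in
\cite{I1}, rings of formal series are completed in the graded sense: their elements
are finite sums of homogeneous series.

\medskip

Let $Y$ be a threefold and $Z\subset Y$ a smooth closed subscheme of pure codimension
$r\in\{2,3\}$, with normal bundle $N$. Let $\varphi:\tilde Y\to Y$ be the blow-up
along $Z$, with exceptional divisor $D$. Put $R=\CC[\fq^{\pm1/(r-1)}][[Q]]$, where $Q$
is the variable attached to $Y$ and $\fq$ has degree $2r-2$. A curve class $\beta$ on
$\tilde Y$ is counted with the monomial $Q^{\varphi_*\beta}\fq^{-D\cdot\beta}$, and a
curve class $\beta$ on $Z$ with $Q^{\beta}\fq^{-c_1(N)\cdot\beta/(r-1)}$.

\begin{prop}[Iritani]\label{iritani}
Let $\tilde t$ be the parameter in $H(\tilde Y)$. There are series
$\tau\in H(Y)\otimes R[[\tilde t]]$ and $\varsigma_j\in H(Z)\otimes R[[\tilde t]]$,
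for $0\leq j\leq r-2$, homogeneous of degree $2$, with the following properties.
Denote by $\tau^\circ,\varsigma_j^\circ$ their values at $Q=\tilde t=0$, and put
$t=\tau-\tau^\circ$, $s_j=\varsigma_j-\varsigma_j^\circ$.

{\rm (a)} The map $\tilde t\mapsto(t,s)$ is an invertible formal change of variables
over $R$. Its differential is an isomorphism of $R[[\tilde t]]$-algebras
$$(H(\tilde Y),*_{\tilde t})\simeq(H(Y),*_{\tau})\times
\prod_{j}(H(Z),*_{\varsigma_j}).$$
Moreover $\tau^\circ\in H^{\geq4}(Y)\otimes\CC[\fq^{-1}]$.

{\rm (b)} Let $M_Y,M_Z$ be the fundamental solutions of the quantum connections; they
are generating series of descendant invariants, in an auxiliary variable $z^{-1}$. Let
$M$ be the block-diagonal matrix with blocks
$$e^{-\tau^\circ/z}M_Y(\tau^\circ+t),\qquad
e^{-\varsigma_j^\circ/z}M_Z(\varsigma_j^\circ+s_j).$$
There is an isomorphism $\Psi^\circ$ from $H(\tilde Y)$ to
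$H(Y)\oplus H(Z)^{r-1}$, with coefficients depending only on $z$ and $\fq$, for which
the following holds. The matrix $(\Psi^\circ)^{-1}M$ has a unique factorization
$M'\Psi^{-1}$ such that $M'={\rm id}+O(z^{-1})$, the matrix $\Psi$ has no negative
power of $z$, and $\Psi=\Psi^\circ$ at $Q=t=s=0$. The inverse change of variables is
given by
$$M'\cdot1=1+\tilde t\,z^{-1}+O(z^{-2}).$$

{\rm (c)} In terms of the classical decomposition of $H(\tilde Y)$, the data
$\tau^\circ,\varsigma_j^\circ,\Psi^\circ$ are given by universal formulas involving
only pull-back and push-forward along $Z\subset Y$ and multiplication by the Chern
classes of $N$.
\end{prop}

This is \cite[Thm.~1.1, Cor.~1.2, Thm.~5.18 and \S5.8]{I1}, restricted to even classes
and even parameters. A summary, including compatibility with parity and the formulas
in (c), is in \cite[\S1 and \S3]{I2}. The centre $Z_\CC$ may have several components
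(see \cite[\S4.2]{KKPY} and \cite[Thm.~5.2]{F}); the same variable $\fq$ is then used
for all of them.

\medskip

The intermediate Jacobian of a complex threefold decomposes uniquely into
indecomposable principally polarized abelian varieties. Let $\nu(Y)$ be the number of
factors for $Y_\CC$. Blowing up a connected curve adds its Jacobian as a factor
\cite[\S3]{CG}. So if $n(Z)$ is the number of components of $Z_\CC$ which are curves
of positive genus, then
\begin{equation}\label{nu}
\nu(\tilde Y)=\nu(Y)+n(Z).
\end{equation}

Finally, two $k$-birational threefolds are joined by a chain of blow-ups and
blow-downs of threefolds, with smooth $k$-irreducible centres. This is weak
factorization \cite[Thm.~0.3.1 and the remarks following it]{AKMW}.

\section{An invariant}

Let $Y$ be a threefold. Let $V\subset H(Y)$ be a graded subspace, defined over $\QQ$,
which contains $c_1(Y)$ and an ample class. In the quantum product, restrict $t$ to
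$V$, and identify $Q^\beta$ with $Q^{\beta'}$ whenever $\beta-\beta'$ is orthogonal to
$V\cap H^2$. The resulting ring of coefficients $B_V$ is a domain, since the exponents
lie in a torsion-free group. We obtain an algebra structure on the whole of
$H(Y)\otimes B_V$.

Let $\delta(Y,V)$ be the corank of the trace form of this algebra. It is the dimension
of the nilradical after extension of scalars to any field containing $B_V$. The rank
of a matrix cannot increase under specialization, so
\begin{equation}\label{mono}
V\subset V'\quad\Longrightarrow\quad\delta(Y,V)\geq\delta(Y,V').
\end{equation}
For $Y$ defined over $k$, put $\delta(Y)=\delta(Y,H(Y)^\Gamma)$.

\begin{prop}\label{inv}
The integer $\delta(Y)-\nu(Y)$ is a $k$-birational invariant of threefolds over $k$.
It vanishes if $Y$ is $k$-rational.
\end{prop}

\begin{proof}
At $t=0$ the quantum algebra of $\P^3$ is defined by $h^4=Q$. Hence
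$\delta(\P^3)=0=\nu(\P^3)$. By weak factorization and \eqref{nu}, it suffices to
prove that $\delta(\tilde Y)=\delta(Y)+n(Z)$ when the centre $Z$ is irreducible over
$k$.

We first check that the change of variables in Proposition \ref{iritani} is
$\Gamma$-equivariant, by the argument used in \cite[\S3]{I2} for the Hodge group. Let
$\Gamma$ act on the cohomology spaces, on their coordinates and on the exponents of
$Q$, and trivially on $\CC$, $z$ and the powers of $\fq$. By (c), the data
$\tau^\circ,\varsigma_j^\circ,\Psi^\circ$ are invariant. The descendant invariants are
Galois invariant, so $M$ is invariant. By uniqueness in (b), so is $M'$. Thus
$(t,s)\mapsto\tilde t$ is equivariant.

Now identify the monomials $Q^\beta$ as in the definition of $B_V$, with
$V=H(Y)^\Gamma$. This replaces $R$ by a domain $\bar R$ on which $\Gamma$ acts
trivially. The change of variables restricts to an isomorphism of fixed loci. So there
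is a domain
$$B=\bar R[[\tilde t]]=\bar R[[t,s]],$$
where $\tilde t$, $t$ and the $s_j$ now range over invariant classes only. Over $B$ we
have the isomorphism (a), and we compare the coranks of the trace forms.

Put $\tilde V=H(\tilde Y)^\Gamma$. Since $Z$ is $k$-irreducible, the degree $2$ part
of $\tilde V$ is $\varphi^*H^2(Y)^\Gamma\oplus\CC D$. Hence $B_{\tilde V}\to B$ sends
distinct monomials to distinct monomials, and is injective. The left side of (a) has
corank $\delta(\tilde Y)$.

The first factor on the right is obtained from $H(Y)\otimes B_V$ by the map $B_V\to B$
given by $t\mapsto\tau^\circ+t$. Only coordinates on $H^{\geq4}$ are translated, and
they have negative degree. In a homogeneous element of $B_V$, the coefficient of each
monomial in the other variables is a polynomial in these coordinates. The translation
is therefore well defined and injective, and this factor has corank $\delta(Y)$.

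The remaining factors split according to the components of $Z_\CC$. A point gives
copies of $B$. A rational curve gives $B[h]/(h^2-b)$, where $b\neq0$ is a monomial
times an exponential; its corank is $0$. A curve of positive genus carries no rational
curve, so it gives $B[h]/(h^2)$, of corank $1$. As $r-1=1$ for curves, the total is
$n(Z)$.
\end{proof}

\begin{prop}\label{k3}
Let $g$ be an involution of a complex threefold $Y$. If some component of the fixed
locus $Y^g$ is a surface with a nonzero holomorphic $2$-form, then
$\delta(Y,H(Y)^g)>0$.
\end{prop}

\begin{proof}
The orbifold cohomology of the stack $\mathcal Y=[Y/\langle g\rangle]$ is
$$H^*(Y,\CC)^g\oplus H^*(Y^g,\CC).$$
The two summands are called untwisted and twisted. This space carries an associative,
supercommutative quantum product with unit $1$, compatible with the orbifold Poincar\'e
pairing \cite{CR,AGV}. We take its parameter $t$ in $V=H(Y)^g$. Curve classes on
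$\mathcal Y$ are rational linear forms on $V\cap H^2$, so the coefficients lie in a
field $F$ containing $B_V$. We use three properties of this product.

(1) \emph{The product of two twisted classes is untwisted, as is the product of two
untwisted classes.} A stable map to $\mathcal Y$ consists of a $\ZZ/2$-torsor on an
orbifold curve and an equivariant map from this torsor to $Y$. The twisted markings are
those with nontrivial monodromy, and their number is even.

(2) \emph{On $V\otimes F$ the product is that of $Y$.} Suppose that a curve of genus
zero has no twisted marking. By induction on its tree of components, no node is twisted
and the torsor is trivial. So this part of the moduli stack, with its virtual class, is
the quotient by $\langle g\rangle$ of the stack of stable maps to $Y$. Both the
invariants and the pairing are those of $Y$ divided by $2$.

(3) \emph{The product is graded by the integer $p-q$ attached to a class of Hodge type
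$(p,q)$.} Indeed the virtual classes are algebraic, and so are the classes in $V$.

Let $\omega$ be the given $2$-form, viewed as a twisted class. No nonzero class has
$p-q=4$, so $\omega*\omega=0$ by (3). By (1) and (3), the element
$\varepsilon=\omega*\bar\omega$ belongs to $V\otimes F$. It satisfies
$\varepsilon*\varepsilon=0$, and it is nonzero because
$(\varepsilon,1)=(\omega,\bar\omega)\neq0$. By (2), it is a nonzero nilpotent element
of the quantum algebra $H(Y)\otimes F$.
\end{proof}

\section{The computation}

\subsection*{The rational cases}

Here $k$ is any field of characteristic different from $2$. Put $A=R_{L/k}(C_a)$. The
functions $v=x+a/x$ and $w=y/x$ identify $C_a$ birationally with the curve
$$v^2=w^4+4a,$$
the inverse being $x=(v+w^2)/2$, $y=xw$. The point $T=(0,0)$ of $C_a$ has order $2$
and is fixed by $\mu_4$. Translation by $T$ is $(v,w)\mapsto(-v,-w)$. The functions
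$(w^2,vw)$ give a $\mu_4$-equivariant isomorphism
$C_a/\langle T\rangle\simeq C_{-4a}$.

View $L$ as an affine space over $k$, and let
$$U=\{(v,w,d)\in L\times L\times\Gm:\ v^2-w^4=da\}.$$
Let $\Gm$ act on $U$ with weights $2,1,4$. The fibre $d=4$ is birational to $A$, and
its stabilizer is $\mu_4$. So $X_{L,a}$ is $k$-birational to $U/\Gm$. In particular,
its birational class depends on $a$ only modulo $k^\times L^{\times4}$.

We regard $T$ as a point of $A(k)=C_a(L)$.

\begin{prop}\label{section}
For all $L$ and $a$, the variety $X'_{L,a}=(A/\langle T\rangle)/\mu_4$ is
$k$-rational.
\end{prop}

\begin{proof}
On $U/\Gm$, translation by $T$ becomes $(v,w,d)\mapsto(-v,w,d)$. Let $F$ be the
function field of the projective plane $\P(L)$, and let $w\in L\otimes F$ represent its
generic point. The generic fibre of $U/\Gm$ over $\P(L)$ is birational to the affine
curve
$$\{v\in L\otimes F:\ v^2\in w^4+Fa\}.$$
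Consider the plane conic over $F$ with equation
\begin{equation}\label{wedge}
v^2\wedge w^4\wedge a=0.
\end{equation}
After splitting $L$, it is diagonal with nonzero coefficients $a_jw_l^4-a_lw_j^4$, so
it is smooth. On the cone over it one has $v^2=\lambda w^4+\mu a$, where $\lambda$ and
$\mu$ are quadratic forms in $v$. The affine curve above is the locus $\lambda=1$ in
this cone. Its quotient by $v\mapsto-v$ is the open subset $\lambda\neq0$ of the conic.

Hence the function field of $X'_{L,a}$ is that of the conic \eqref{wedge}. This conic
has the $F$-point $v=w^2$.
\end{proof}

Suppose that condition (i) holds. We may take $a=(-4,1)$. The automorphism
$(P,P')\mapsto(P,P'-P)$ of $C\times R_{K/k}(C)$ commutes with $\mu_4$ and sends $(T,T)$
to $(T,0)$. Therefore
$$R_{L/k}(C)/\langle T\rangle\simeq C_{-4}\times R_{K/k}(C),$$
and $X_{L,a}\simeq X'_{L,1}$ is $k$-rational. Since $-4=(1+i)^4$, this includes the
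theorem of \cite{CT}.

Suppose that condition (ii) holds. We may take $a=1$. Over a separable closure,
$A$ is $C^3$. Let $\sigma$ be a cyclic permutation of the factors, and write $i$ for
the automorphism given by $i\in\mu_4$. The endomorphism
$$\phi=\sigma+i\sigma^{-1}$$
has determinant $1-i$ over $\ZZ[i]$. It is thus an isogeny of degree $2$, and it kills
$T$. So it induces an isomorphism $X'_{L,1}\to X_{L,1}$ over the separable closure.

As $-\disc(L)$ is a square, a Galois automorphism either fixes both $\sigma$ and $i$
or inverts both. In the second case it sends $\phi$ to $\sigma^{-1}-i\sigma=-i\phi$,
which induces the same map on the quotients by $\mu_4$. The isomorphism therefore
descends to $k$, and $X_{L,1}$ is $k$-rational. This proves the first assertion of
Theorem \ref{main}.

\subsection*{The variety $X$ over $\QQ$}

In the plane with homogeneous coordinates $p,q,z$, put
$$f_1=p^2+q^2-z^2,\qquad f_2=z^2-p^2+q^2,\qquad f_3=z^2+p^2-q^2.$$

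\begin{lem}\label{model}
The variety $X=C^3/\mu_4$ is $\QQ$-birational to the conic bundle
\begin{equation}\label{norm}
\xi^2+\eta^2+f_1f_2f_3\,\theta^2=0
\end{equation}
over the affine plane $p+q=1$.
\end{lem}

\begin{proof}
We first consider the irreducible three-dimensional variety $W$ defined by
$$p+q=1,\qquad f_1z^2+f_2\xi^2+f_3\eta^2=0.$$
Put $m=1-z^2$ and
$$w_1,w_2=(p\pm\xi)/2,\qquad w_3,w_4=(q\pm\eta)/2.$$
The elementary symmetric functions of the $w_j$ satisfy
$$e_1=1,\qquad4e_2=1+2pq-\xi^2-\eta^2,\qquad4e_3=pq-q\xi^2-p\eta^2.$$
It follows that
\begin{align*}
m^2-4me_2+8e_3&=(m-1)(m-2pq)+(m-2q)\xi^2+(m-2p)\eta^2\\
&=-(f_1z^2+f_2\xi^2+f_3\eta^2)=0.
\end{align*}
Let $P(w)=(w^2-\frac m2w+e_3)/z$. By the last relation, the polynomials
$$z^2(P(w)^2-w^4)\qquad\text{and}\qquad m\prod_{j=1}^4(w-w_j)$$
differ by a constant. So if $v_j=P(w_j)$, the quantity $d=v_j^2-w_j^4$ does not depend
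on $j$.

A general point of $W$ is recovered rationally from $(v_j,w_j)_{1\leq j\leq3}$ modulo
$\Gm$. Indeed interpolation gives $P$. Its leading coefficient $1/z$ is invariant under
$\Gm$, and its next coefficient, which has weight $1$ and must equal $-m/2z$, fixes the
scaling. Finally $w_4=1-w_1-w_2-w_3$. The locus $d=0$ has dimension $2$ modulo $\Gm$,
so $d$ is not identically zero on $W$. We have thus defined a birational map from $W$
to $U/\Gm$.

As in \cite{CT}, we now replace the generic conic by an isomorphic one. The identities
$$f_2+f_3=2z^2,\qquad 2f_2f_3+4(p+q)^2f_1=2\big((p+q)^2-z^2\big)^2$$
show that the forms $\langle f_2,f_3\rangle$ and $\langle2f_2f_3,f_1\rangle$ both
represent $2$ over the function field of the plane. Hence
$$\langle f_1,f_2,f_3\rangle\simeq\langle2,2f_2f_3,f_1\rangle\simeq
\langle2,2,f_1f_2f_3\rangle\simeq\langle1,1,f_1f_2f_3\rangle,$$
which proves the lemma.
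\end{proof}

\begin{prop}\label{overQ}
The variety $X$ has a smooth projective model $Y$ over $\QQ$ with $\nu(Y)=0$ and
$\delta(Y)>0$.
\end{prop}

\begin{proof}
The three conics $f_j=0$ are smooth and have no common point. Any two of them are
simply tangent at two rational points; for instance $f_2=f_3=0$ is the scheme
$z^2=p^2-q^2=0$. Blow up these six points, and then the six common tangent directions.
We get a surface $S$ whose geometric Picard group has trivial Galois action. The strict
transform $\Delta$ of the sextic $f_1f_2f_3=0$ is the disjoint union of three smooth
rational curves defined over $\QQ$. The sextic has multiplicity $2$ at each of the
twelve centres. So $\Delta$ is the divisor of a section $f$ of $\mathcal O(-2K_S)$,
which agrees with $f_1f_2f_3$ up to a square.

Let $Y\to S$ be the conic bundle $\xi^2+\eta^2+f\theta^2=0$, where $\xi/\theta$ and
$\eta/\theta$ take values in $\mathcal O(-K_S)$. It is smooth because $\Delta$ is
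smooth, and it is a model of $X$ by Lemma \ref{model}. Over $\CC$, it is the blow-up
of a $\P^1$-bundle over $S$ along a copy of $\Delta$. Hence $b_3(Y)=0$ and $\nu(Y)=0$.
Moreover $H^2(Y)$ is spanned by the classes coming from $S$, the class $K_Y$, and the
six surfaces $\xi=\pm i\eta$ lying over the components of $\Delta$.

Let $g$ be the involution $\eta\mapsto-\eta$. It fixes $K_Y$ and the classes from $S$,
and it exchanges the two surfaces over each component of $\Delta$. An element of
$\Gal(\bar\QQ/\QQ)$ acts in exactly this way if it moves $i$, and acts trivially
otherwise. By duality the same holds on $H^4$. So the Galois invariants in $H(Y)$ are
$H(Y)^g$.

The involution $g$ fixes the surface $\eta=0$. This is the double cover of $S$ branched
along $\Delta\in|-2K_S|$, so its canonical bundle is trivial. Proposition \ref{k3}
gives $\delta(Y)>0$.
\end{proof}

\subsection*{The converse}

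The singular points of $X$ are the images of the points of $C[2]^3$. They are cones
over Veronese surfaces. Blowing them up gives a smooth projective model $\tilde X$ over
$\QQ$, whose exceptional divisors are planes. The odd cohomology of $\tilde X$
vanishes, since $-1\in\mu_4$ acts by $-1$ on the odd cohomology of $C^3$. The space
$H^2(\tilde X)$ is spanned by the exceptional divisors and by
$$H^2(C^3,\CC)^{\mu_4}=H^{1,1}(C^3)={\rm NS}(C^3_\CC)\otimes\CC .$$
Here ${\rm NS}(C^3_\CC)$ is the group of Hermitian $3\times3$ matrices over $\ZZ[i]$.

The points of $C[2]$ are rational. So $\Gal(\bar\QQ/\QQ)$ acts on $H(\tilde X)$ through
$\Gal(\QQ(i)/\QQ)=\langle\kappa\rangle$, where $\kappa$ fixes the exceptional divisors
and conjugates the Hermitian matrices. The groups $E=\mu_4^3/\mu_4$ and $S_3$ act on
$\tilde X_\CC$. Altogether $E\rtimes(S_3\times\langle\kappa\rangle)$ acts on
$H(\tilde X)$.

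\begin{lem}\label{bad}
Let $G$ be a subgroup of $E\rtimes(S_3\times\langle\kappa\rangle)$. If $G\cap E\neq1$,
or $\kappa\in G$, or $S_3\subset G$, then $\delta(\tilde X,H(\tilde X)^G)>0$.
\end{lem}

\begin{proof}
If $G\cap E\neq1$, then $G$ contains one of the three involutions of $E$, say
$g=(-1,1,1)$. This involution fixes the surface $\{(1,0)\}\times C\times C$ pointwise.
The element $i\in\mu_4$ moves the point $(1,0)$ to $(-1,0)$, so the image of this
surface in $X$ is the Kummer surface $C^2/\{\pm1\}$. Its strict transform is a
component of $\tilde X^g$ with a nonzero holomorphic $2$-form. We conclude by
Proposition \ref{k3} and \eqref{mono}.

Next, $\nu(\tilde X)=0$. Propositions \ref{inv} and \ref{overQ} therefore give
$$\delta(\tilde X,H(\tilde X)^\kappa)=\delta(\tilde X)=\delta(Y)>0.$$
By \eqref{mono}, this settles the case $\kappa\in G$.

Finally, a Hermitian matrix which is invariant under $S_3$ is symmetric, hence real.
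So the $S_3$-invariant classes of degree $2$ are fixed by $\kappa$. The same is true in
degree $4$, by multiplication with an invariant ample class. Thus
$H(\tilde X)^{S_3}\subset H(\tilde X)^\kappa$, and \eqref{mono} applies again.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume that $k$ has characteristic zero and that $X_{L,a}$ is $k$-rational. Conditions
(i) and (ii) are stable under field extension. So we may assume that $k$ is finitely
generated, and embed it in $\CC$.

The abelian variety $R_{L/k}(C_a)$ is the twist of $C^3$ by the cocycle with values in
$\mu_4^3\rtimes S_3$ attached to $(L,a)$. Twisting $\tilde X$ by this cocycle gives a
smooth projective model of $X_{L,a}$. The Galois group acts on its cohomology through a
homomorphism
$$\rho:\Gamma\to E\rtimes(S_3\times\langle\kappa\rangle).$$
Let $k'$ be obtained by adjoining $i$ to the splitting field of $L$. The component of
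$\rho$ in $S_3\times\langle\kappa\rangle$ has image $\bar G=\Gal(k'/k)$. The component
in $E$ is a cocycle representing the class of $a$ in
$$H^1(k,R_{L/k}(\mu_4)/\mu_4)=L^\times/k^\times L^{\times4}.$$
(The norm makes $\mu_4$ a direct factor of $R_{L/k}(\mu_4)$, since $3$ is prime to
$4$.)

Let $G$ be the image of $\rho$. Proposition \ref{inv} gives
$\delta(\tilde X,H(\tilde X)^G)=0$, so $G\cap E=1$ by Lemma \ref{bad}. Hence $\rho$ is
trivial on $\Gal(\bar k/k')$, and the class of $a$ comes from $H^1(\bar G,E)$.

\emph{Suppose that $L$ is a field.} Then $\bar G$ contains $A_3$ as a normal subgroup.
The order of $A_3$ is prime to that of $E$, and $E^{A_3}=1$. So $H^1(\bar G,E)=0$ and
$a\in k^\times L^{\times4}$. We may take $a=1$, and then $G=\bar G$. By Lemma
\ref{bad}, this group contains neither $\kappa$ nor $S_3$. It is therefore $A_3$, or
the group generated by $A_3$ and the product of $\kappa$ with a transposition. In both
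cases the signature character of $L$ equals the character of $k(i)/k$. This is
condition (ii).

\emph{Suppose that $L=k\times K$.} Multiplying by an element of $k^\times$, we may take
$a=(1,b)$. For each field factor $F$ of $K$ we have $k'\simeq F(i)$, so $b$ becomes a
fourth power in $F(i)$. The kernel of
$$F^\times/F^{\times4}\to F(i)^\times/F(i)^{\times4}$$
is $H^1(\Gal(F(i)/F),\mu_4)$, which is generated by the class of $-4$. So we may take
each component of $b$ equal to $1$ or $-4$.

If $b=-4$, then $-4a=(-4,16)$ and (i) holds. If $K=k\times k$ and $b$ is $(1,-4)$ or
$(-4,1)$, then (i) holds after a permutation of the three factors. If $b=1$, then
$G=\bar G$, and $\kappa\notin\bar G$ by Lemma \ref{bad}. This means that $i$ lies in
the splitting field of $K$. Then $-4\in K^{\times4}$, and we are back in the case
$b=-4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{split}]
Note that $-4$ is a fourth power in $k$ if and only if $-1$ is a square. So for
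$L=k^3$ condition (ii) implies (i), and (i) is the condition in the statement.

It remains to see that \eqref{cot} is a model of $X$ even when $i\notin k$. The
invariant functions $u=x_2/x_1$, $v=x_3/x_1$, $s=y_2/y_1$, $t=y_3/y_1$ on $C^3$
satisfy \eqref{cot}. The relation $s^2(x_1^2-1)=u(u^2x_1^2-1)$ shows that the field
they generate contains $x_1^2$. So $k(C^3)$ has degree at most $4$ over this field,
which must then be $k(X)$.
\end{proof}

\begin{rem}\label{unirat}
Every $X_{L,a}$ is $k$-unirational: the $2$-isogeny $C_{-4a}\to C_{16a}\simeq C_a$
induces a map $X'_{L,-4a}\to X_{L,a}$ of degree $4$.

Now let $k$ have characteristic zero and contain $i$, and let $L$ be a non-Galois cubic
field. Let $J$ be the endomorphism of $R_{L/k}(C)$ given by the trace to $C$ followed
by the diagonal embedding. Then $1+iJ$ has determinant $1+3i$, hence degree $10$, and
it kills $T$. It induces a map $X'_{L,1}\to X_{L,1}$ of degree $5$. So $X_{L,1}$ has
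unirational parametrizations of coprime degrees, and by a transfer argument its
unramified cohomology reduces to that of $k$. Nevertheless it is not $k$-rational, by
Theorem \ref{main}.
\end{rem}

\begin{rem}\label{ppav}
In characteristic zero, let $A$ be a principally polarized abelian threefold on which
$\mu_4$ acts faithfully by homotheties of the Lie algebra. This action preserves the
polarization and every abelian subvariety. The indecomposable factors of $A_{\bar k}$
are Jacobians. If one had dimension at least $2$, Torelli's theorem would give an
automorphism of the curve acting on differentials by the scalar $\pm i$. This is
impossible, as an automorphism which is trivial on the canonical image has order at
most $2$. So $A_{\bar k}$ is a product of three elliptic curves with $j=1728$, which
the Galois group permutes. Hence $A=R_{L/k}(C_a)$ for some $L$ and $a$, and Theorem
\ref{main} decides the rationality of $A/\mu_4$.
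\end{rem}

\end{document}
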